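\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{\par\noindent{\sl Proof:}}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\mF{{\mathcal F}}
\def\mO{{\mathcal O}}
\def\mC{{\mathcal C}}
\def\Ot{\widetilde O}
\def\eps{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title{Erasure Decoding in Subquadratic Time of Codes Above the Gilbert-Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over suitable fixed alphabets, algebraic-geometry codes exceed the
Gilbert-Varshamov bound. The known decoders for such codes take at least
quadratic time, even for correcting a constant fraction of erasures. We consider
codes over $\F_{q^4}$ on multiquadratic extensions of the fields of a
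Garcia-Stichtenoth tower. They exceed the bound for every odd prime power
$q\geq 19$. A function with prescribed zeros and nearly minimal pole order is
assembled from subfields, by multiplying and dividing divisors by powers of the
characteristic. This gives a Las Vegas algorithm that corrects any
$d^*-\eps n$ erasures in expected time $n^{5/4}(\log n)^{O(1)}/\eps$, where $n$
is the length and $d^*$ is the designed distance. It uses a table of quasi-linear
size, computed once in polynomial time.
\end{abstract}

\section*{Introduction}

Let $K$ be a finite field and let $C\subseteq K^n$ be a linear code with minimum
distance $d$. An {\it erasure} is a coordinate of a codeword whose position is
known and whose value is lost. Any $d-1$ erasures can be corrected by solving a
linear system. The {\it Gilbert-Varshamov bound} provides long codes of relative
distance $\delta$ and rate close to $1-H_K(\delta)$, where $H_K$ is the $|K|$-ary
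entropy function. Tsfasman, Vl\u adu\c t and Zink showed that algebraic-geometry
codes can do better \cite{TVZ}.

Explicit function fields for this purpose are those of Garcia and Stichtenoth
\cite{GS}. For a power $q$ of a prime $p$ they are
\begin{itemize}
\item $\mF^1=\F_{q^2}(x_1)$,
\item $\mF^m=\mF^{m-1}(x_m)$, where $x_m^q+x_m=x_{m-1}^q/(x_{m-1}^{q-1}+1)$.
\end{itemize}
By \cite{PST}, the Weierstrass semigroup $\Lambda^m$ at the pole of $x_1$ satisfies
\begin{equation}
\label{eq:semigroup}
\Lambda^m=q\Lambda^{m-1}\cup(c_m+\N_0),\qquad
c_m=q^m-q^{\lfloor\frac{m+1}{2}\rfloor}.
\end{equation}
Bras-Amor\'os and O'Sullivan unrolled this recursion and computed the order bound
from it \cite{BO}. Their method is to sort the non-gaps by their residue modulo
$q$. A multiple of $q$ is divided by $q$ and passed to the adjacent field, and the
other non-gaps lie beyond the conductor, where there is no constraint.

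How fast codes above the Gilbert-Varshamov bound can be decoded is an open
problem. Narayanan and Weidner asked whether linear time is possible \cite{NW}.
They obtained subquadratic encoding, and decoding in expected time
$O(n^{2+(\omega-2)/j}\log^2n)$, where $\omega$ is the exponent of matrix
multiplication and the alphabet grows with the integer $j\geq 2$. Couveignes and
Gasnier used large abelian covers to obtain quasi-linear encoding and
quasi-quadratic decoding \cite{CG}. The decoder of \cite{BRS} is fast when there is
a function of small degree, but over a fixed field every non-constant function has
degree at least $n/(|K|+1)$. The cost of the unique decoder of \cite{Li} is the
number of errors times the cost of an evaluation. The linear-time codes of
\cite{AEL,GI} approach the Singleton bound as the alphabet grows, but they are not
known to exceed the Gilbert-Varshamov bound for their alphabet. To our knowledge,
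no subquadratic decoder has been given above that bound, even for erasures.

Our goal is to settle the existence of such a decoder for erasures. For every odd
prime power $q\geq19$ we give codes over $\F_{q^4}$ that exceed the bound and in
which every pattern of $d^*-\eps n$ erasures is corrected in expected time
$n^{5/4}(\log n)^{O(1)}/\eps$. Erasure decoding is also the reconstruction step in
secret sharing from curves \cite{CC}. We do not obtain linear time and we do not
correct errors in unknown positions. The Singleton defect of our codes is about
$|K|^{-1/4}n$, against $|K|^{-1/2}n$ in \cite{TVZ}.

The main task is to find an erasure locator \cite{Forney}, that is, a function of
small pole order that vanishes at the erased places. For this we rescale
divisors, which resembles the rescaling of pole orders in \cite{BO}. A loss of the size of
the conductor becomes negligible once the divisor is multiplied by a large power
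of $p$, and the multiplied divisor can be distributed among subfields. To come
back, we sort the terms of a function by the residue modulo $p$ of the exponent of
$x_1$, which divides its divisor by $p$.

Several ingredients are borrowed. Making places split in an abelian cover by
extending the constants, and encoding by a Fourier transform, are as in \cite{CG}.
The lattice of principal divisors is that of \cite{RT}. Rounding in a lattice of
class relations to find a principal multiple of an ideal is used for number fields
in \cite{CDW}, and recursion over the subfields of a multiquadratic field in
\cite{BBVLV}. Short relations are obtained from the Riemann hypothesis as in
\cite{JMV}. The division by $p$ is the Cartier operator, whose use in fast
algorithms can be seen in \cite{BCCD}.

Section~\ref{sec:codes} describes the codes and Section~\ref{sec:arithmetic} the
arithmetic in their function fields. In Section~\ref{sec:rounding} we approximate
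divisors by principal ones. This is used in Section~\ref{sec:zeros} to compute
functions with prescribed zeros. The decoder is given in
Section~\ref{sec:decoding}.

\section{Description of the codes}
\label{sec:codes}

In this section we define the codes and bound their parameters. Throughout, $q$ is
odd and fixed, $K=\F_{q^4}$, and implied constants depend only on $q$. We take
$m\geq2$ and write $\mF=\mF^m$, $x=x_1$ and $k=q^{m-1}$. The notation $\Ot(X)$
stands for $X\cdot(k+\log X)^{O(1)}$. Time is the expected number of bit operations
on a random access machine, and outputs are always correct.

The objects that we call {\it tabulated} depend only on the code. They occupy space
$\Ot(2^k)$ and are computed once, in time $2^{O(k)}$. Apart from two exhaustive
enumerations, indicated below, this needs only linear algebra and the
polynomial-time algorithm of \cite{Hess} for Riemann-Roch spaces, applied in
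extensions of $\mF$ of degree at most four.

We use the following facts from \cite{GS}. The extension $\mF/\F_{q^2}(x)$ is
separable of degree $k$. The function $x$ has a single pole $Q$, which is rational.
The zero of $x-\alpha$ splits completely for each of the $q^2-q$ elements
$\alpha\in\F_{q^2}$ with $\alpha^q+\alpha\neq0$. Also, by (\ref{eq:semigroup}), the
genus of $\mF$ satisfies $g_m\leq c_m<qk$.

Fix one of these elements, $\beta$, and let $B$ be the set of the $k$ zeros of
$x-\beta$. Let $\phi$ be the product of $x-\alpha$ over the remaining ones, and let
$S_0$ be the set of its $n_0=(q^2-q-1)k$ zeros. Let $\ell$ be the least odd integer
with $\ell\geq3$ and $q^\ell\geq42qk$, and let $\Sigma$ consist of $S_0$ and all
places of $\mF$ of degree $\ell$. Then $|\Sigma|=O(k^2)$. A set of places will be
identified with the sum of its elements.

\begin{lemma}
\label{lemma:f}
There are $f_1,\dots,f_k\in\mF$ such that
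\begin{enumerate}
\item each $f_i$ lies in $L(2NQ)$, where $N=n_0+2qk+k$, has no zero in $S_0$, and
has even valuation at every place outside $B\cup\{Q\}$;
\item no non-empty product of distinct $f_i$ is a constant times a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions whose divisor is supported on $B\cup\{Q\}$ form a group isomorphic to
$\F_{q^2}^*\times\Z^k$. Let $h_1,\dots,h_k$ be a basis of the second factor. They
satisfy 2), since a square root of an element of this group lies in the group. The
divisor $D_i=\lfloor(h_i)/2\rfloor$ has degree at least $-(k+1)/2$, so
$\deg(D_i+NQ-S_0)>2g_m-2$. Hence some $a_i\in L(D_i+NQ)$ takes the value $1$ at all
places of $S_0$. Take $f_i=h_ia_i^2$.
\end{proof}

We tabulate such functions by running through the $2^{O(k)}$ elements of $L(2NQ)$.
Condition 2) is linear independence over $\F_2$, so they can be chosen greedily.

Let $E_0=K\mF$ and $E=E_0(y_1,\dots,y_k)$, with $y_i^2=f_i$. For $\chi\in\F_2^k$
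put $y_\chi=\prod_{\chi_i=1}y_i$ and $f_\chi=y_\chi^2$. By
Lemma~\ref{lemma:f}, no $f_\chi$ with $\chi\neq0$ becomes a square in a constant
field extension. So $E$ has constant field $K$, and $E/E_0$ is Galois with a group
$G$ of order $2^k$. We regard $\chi$ as a character of $G$, through
$\gamma y_\chi=\chi(\gamma)y_\chi$. A divisor of $E_0$ is identified with its
conorm in $E$.

A place $P\in\Sigma$ has odd degree, so there is a single place of $E_0$ above it,
of the same degree. The residue field of the latter is a quadratic extension of
that of $P$. Up to squares each $f_i$ is a unit at $P$, and its residue becomes a
square in that extension. Hence $P$ splits completely in $E/E_0$. We fix a place
$\tilde P$ of $E$ above $P$ and write $(P,\gamma)$ for $\gamma\tilde P$.

Let $S=S_0\times G$ and $n=|S|=2^kn_0$. Notice that $k=\Theta(\log n)$. For an
integer $r$ with $0\leq r<n_0$ define
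$$
C_r=\{(f(P,\gamma))_{(P,\gamma)\in S}:\ f\in L_E(rQ)\}\subseteq K^n,
\qquad d^*=n-2^kr.
$$

\begin{theorem}
\label{theorem:codes}
Let $\sigma_q=\frac{q+1/4}{q^2-q-1}$.
\begin{enumerate}
\item The code $C_r$ has minimum distance at least $d^*$ and dimension at least
$n-d^*-\sigma_qn$.
\item A message can be encoded, and can be read from its codeword, in time $\Ot(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item The extension $E/E_0$ is tame and is unramified outside $B\cup\{Q\}$. Its
inertia groups are cyclic, so they have order at most $2$. Thus the genus $g$ of
$E$ satisfies $2g-2\leq2^k(2g_m-2+(k+1)/2)$, which gives
$g\leq2^k(q+\frac14)k=\sigma_qn$. The divisor $rQ$ has degree $2^kr<n$ in $E$, and
the two claims are the usual Goppa bounds.

\item The space $L_E(rQ)$ is the direct sum of its intersections with the spaces
$E_0y_\chi$. If $f=\sum a_\chi y_\chi$ with $a_\chi\in E_0$, then
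\begin{equation}
\label{eq:hadamard}
f(P,\gamma)=\sum_\chi\chi(\gamma)\,(a_\chi y_\chi)(\tilde P).
\end{equation}
Since evaluation is injective, each intersection has dimension at most $n_0$. We
tabulate the values at the places $\tilde P$ of a basis of each of them. Encoding
then consists of $2^k$ products by matrices of size $O(k)$ and $n_0$
Walsh-Hadamard transforms of length $2^k$. Both steps can be undone within the same
time bound.
\end{enumerate}
\end{proof}

\section{Arithmetic in the function fields}
\label{sec:arithmetic}

In this section we show how to multiply and divide functions, and how to divide a
divisor by $p$, in time quasi-linear in the size of the data. We use the standard
fast algorithms for univariate polynomials \cite{GG}.

Call a function {\it integral} if all its poles lie above $Q$, and let $R$ be the
ring of integral functions of $E_0$. For $u\in E$ let $\rho(u)$ be the maximum of
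$-v_{Q'}(u)/e(Q'|Q)$ over the places $Q'$ of $E$ above $Q$. Thus $\rho(x)=k$,
$\rho(\phi)=n_0$ and $\rho(uv)\leq\rho(u)+\rho(v)$.

For $0\leq j<k$ choose $e_j\in R$ whose pole order is the least element of
$\Lambda^m$ congruent to $j$ modulo $k$. By (\ref{eq:semigroup}) this order is less
than $c_m+k$. The $e_j$ form a basis of $R$ over $K[x]$, whose multiplication table
we tabulate. For a subgroup $H\subseteq\F_2^k$ define the field and the ring
$$
E_H=\bigoplus_{\chi\in H}E_0y_\chi,\qquad \mO_H=\bigoplus_{\chi\in H}Ry_\chi,
$$
and write $\mO$ for $\mO_{\F_2^k}$. An element $u=\sum u_{j\chi}e_jy_\chi$ of
$\mO_H$ is stored by its {\it coordinates} $u_{j\chi}\in K[x]$. The component of
$u$ in $E_0y_\chi$ is a $K$-linear combination of the conjugates of $u$, and the
$\rho(e_j)$ are distinct modulo $k$. Therefore
\begin{equation}
\label{eq:rho}
\rho(u)=\max_{j,\chi}\bigl(k\deg u_{j\chi}+\rho(e_jy_\chi)\bigr),
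\qquad 0\leq\rho(e_jy_\chi)=O(k^2).
\end{equation}

Let $\theta\in K[x]$ be the norm of $f_1\cdots f_k$ from $E_0$ to $K(x)$. It has
degree $O(k^2)$ and no zero in $S_0$. If $\sum a_\chi y_\chi$ is integral, then so
is each $a_\chi y_\chi$, and hence $a_\chi f_\chi\in R$. Since
$\theta/f_\chi\in R$, we get
\begin{equation}
\label{eq:theta}
\theta u\in\mO_H\quad\mbox{for every integral }u\in E_H.
\end{equation}

\begin{lemma}
\label{lemma:arithmetic}
Let $N\geq1$ and let $a,b\in\mO_H$ with $\rho(a),\rho(b)\leq N$.
\begin{enumerate}
\item The product $ab$ can be computed in time $\Ot(|H|N)$.
\item If $b\neq0$, $a/b\in\mO_H$ and $\rho(a/b)\leq N$, then $a/b$ can be computed
in time $\Ot(|H|N)$.
\item The values of $a$ on $S$ can be computed in time $\Ot(nN)$. Given a word of
$K^n$, an element of $\mO$ with these values and with $\rho=k^{O(1)}$ can be
computed in time $\Ot(n)$.
\end{enumerate}
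\end{lemma}

\begin{proof}
We may take $N$ to be an integer.
\begin{enumerate}
\item By (\ref{eq:rho}) it suffices to compute $ab$ modulo $\phi^{2N}$. Let
$\bar R=R/\phi^{2N}R$. A ring operation in $\bar R$ takes time $\Ot(N)$. Each $f_i$
is the square of a unit in $R/\phi R\cong K^{S_0}$. Newton iteration gives
$s_i\in\bar R$ with $s_i^2=f_i$, together with $s_i^{-1}$. The map
$y_\chi\mapsto(\prod_{\chi_i=1}s_i)[\chi]$ is an isomorphism of
$\mO_H/\phi^{2N}\mO_H$ onto the group algebra $\bar R[H]$. There we multiply by
means of the Walsh-Hadamard transform.

\item The norm of $b$ from $E_H$ to $K(x)$ is a non-zero polynomial of degree at
most $|H|N$. Choose a random monic irreducible $\pi\in K[x]$ of degree
$\lceil\log_2(4|H|N)\rceil$. With probability at least $1/2$ it does not divide
this norm. We work modulo the least power of $\pi$ whose degree exceeds $N$.

If $H\neq0$, take a subgroup $H'$ of index $2$ and let $\bar b$ be the conjugate of
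$b$ over $E_{H'}$. Then $b\bar b\in\mO_{H'}$ and $b^{-1}=\bar b\,(b\bar b)^{-1}$.
After at most $k$ such steps we have to invert an element of $R$. This is done with
the determinant and the adjugate of its multiplication matrix, which can be
computed with $k^{O(1)}$ ring operations. The determinant is the norm of $b$. If it
is not a unit we choose another $\pi$. Otherwise we obtain $ab^{-1}$ modulo the
power of $\pi$, and this determines $a/b$ by (\ref{eq:rho}).

\item Reduce modulo $\phi$ and use (\ref{eq:hadamard}). The resulting map
$\mO/\phi\mO\to K^n$ can be inverted step by step, since $y_\chi(\tilde P)\neq0$
for $P\in S_0$ and $R/\phi R\cong K^{S_0}$.
\end{enumerate}
\end{proof}

Let $D_0$ be the different of $E_0/K(x)$, which has degree $2g_m-2+2k$. Define
$$
J=2\bigl(D_0+B+(k+1)Q+\Sigma\bigr).
$$
As a divisor of $E_0$ it has degree $k^{O(1)}$. We tabulate a non-zero multiple
$\Delta\in K[x]$ of $\theta$, of degree $k^{O(1)}$, with
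$v_P(\Delta)\geq v_P(J)$ for all places $P\neq Q$ of $E_0$. From now on divisors are taken in
$E$ and may have rational coefficients.

\begin{lemma}
\label{lemma:root}
Let $w=a/b$, with $a,b\in\mO_H$ non-zero and $\rho(a),\rho(b)\leq N$, where
$N\geq1$. Suppose $(w)\geq D$, where the support of $D$ is contained in that of
$J$. In time $\Ot(|H|N)$ one can compute non-zero $a',b'\in\mO_H$ with
$\rho(a'),\rho(b')\leq N+k^{O(1)}$ and
$$(a'/b')\geq\frac1pD-J.$$
\end{lemma}

\begin{proof}
Since $x$ is separating, every $w\in E_H$ has a unique expression
$$w=\sum_{i=0}^{p-1}x^iw_i^p,\qquad w_i\in E_H.$$
We first prove that $(w_i)\geq D/p-J$ whenever $w_i\neq0$. We have
$w_i\,dx=\mC(x^{p-1-i}w\,dx)$, where $\mC$ is the Cartier operator of $E$. In terms
of a local parameter $z$ at any place,
$$\mC\Bigl(\sum\alpha_jz^jdz\Bigr)=\sum\alpha_{pj+p-1}^{1/p}z^jdz.$$
So $\mC$ preserves regularity, and $v(\mC\eta)\geq v(\eta)/p-1$ for every
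differential $\eta$ and every place of $E$, with valuation $v$.

The different $D_E$ of $E/K(x)$ is at most $D_0+B+Q$, and $(dx)=D_E-2kQ$. Outside
the support of $J$, the functions $w$ and $x$ are regular and $v(dx)=0$. Hence
$w_i$ is regular there. At a place in the support of $J$,
\begin{align*}
v(w_i)&\geq v(w)/p+\min(v(x),0)-(1-1/p)v(dx)-1\\
&\geq v(D)/p-v(kQ+D_E)-1\ \geq\ v(D)/p-v(J).
\end{align*}

We now compute the $w_i$. Let $u=ab^{p-1}$, so that $w_i=u_i/b$. The bound just
proved, applied to $u$ and $-pNQ$, shows that $\Delta u_i$ is integral with
$\rho\leq N+k^{O(1)}$. By (\ref{eq:theta}), $\Delta^2u_i\in\mO_H$.

In the same way the functions $\Delta^2(e_jy_\chi)_i$ lie in $\mO$ and have
$\rho=k^{O(1)}$. They lie in $Ry_\chi$ because
$e_jy_\chi=e_jf_\chi^{(1-p)/2}y_\chi^p$, and we tabulate them. A coordinate
$c\in K[x]$ of $u$ is written as $\sum_{l<p}x^lc_l^p$ by sorting its terms, and
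$$c\,e_jy_\chi=\sum_{l,i}x^{l+i}\bigl(c_l\,(e_jy_\chi)_i\bigr)^p.$$
When $l+i\geq p$ we move a factor $x^p$ inside the power. This gives all
$\Delta^2u_i$ in time $\Ot(|H|N)$. Since $u\neq0$, one of them is non-zero. Take it
as $a'$, and take $b'=\Delta^2b$.
\end{proof}

\section{Approximation by principal divisors}
\label{sec:rounding}

In this section we tabulate functions in the quadratic subfields of $E/E_0$ and use
their divisors to approximate any divisor supported above $\Sigma$.

A {\it weight} is a map $A:\Sigma\times G\to\Q$. It has a Fourier expansion
$A(P,\gamma)=\sum_\chi\hat A_\chi(P)\chi(\gamma)$. We say that $A$ {\it belongs to}
a subgroup $H$ if $\hat A_\chi=0$ for $\chi\notin H$. Equivalently, $A$ is invariant
under the Galois group of $E/E_H$. Such a weight is stored by $|H||\Sigma|$ values.
Define
$$
\|A\|^2=2^{-k}\sum_{P,\gamma}A(P,\gamma)^2=\sum_{\chi,P}\hat A_\chi(P)^2,
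\qquad
\mu(A)=\sum_P\hat A_0(P)\deg P,
$$
and the divisor of degree zero
$$[A]=\sum_{P,\gamma}A(P,\gamma)\,(P,\gamma)-\mu(A)Q.$$
Notice that $|\mu(A)|\leq\ell|\Sigma|\,\|A\|$. We put $t=3q^2k$.

\begin{lemma}
\label{lemma:classes}
Let $F$ be a function field with constant field $\F_{q^2}$ and genus
$g'\leq3qk$. Every divisor of $F$ of degree zero is equivalent to a sum of $t$
differences of places of degree $\ell$.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of the group of divisor classes of degree zero. Extend it
to all divisors by giving it the value $1$ at a fixed divisor of degree one. By the
Riemann hypothesis for the zeta and $L$-functions of $F$
\cite[Chapters 5 and 9]{Rosen}, the sum
$$\sum_{\deg P\mid\ell}\deg P\cdot\psi(P)^{\ell/\deg P}$$
has absolute value at most $2g'q^\ell$ if $\psi\neq1$, and is at least
$q^{2\ell}-2g'q^\ell$ if $\psi=1$. Moreover, the class number satisfies
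$h\leq(q+1)^{2g'}<4^t$.

As $\ell$ is odd, the places of degree less than $\ell$ contribute at most
$\sum_{j\leq\ell/3}(2g'+2)q^{2j}\leq(2g'+2)q^\ell$ to the sum. We have
$q^\ell\geq42qk\geq3(4g'+2)$. So there are places of degree $\ell$, and the average
over them of each $\psi\neq1$ has absolute value at most $1/2$. By Fourier
inversion, a sum of $t$ differences of independent random places of degree $\ell$
lies in a given class with probability at least $(1-h4^{-t})/h>0$.
\end{proof}

\begin{lemma}
\label{lemma:units}
For each $\chi\in\F_2^k$ and $P\in\Sigma$ there are a function
$u_{\chi,P}\in E_0(y_\chi)$ and a vector $z_{\chi,P}\in\Z^\Sigma$, with
$\sum_{P'}|z_{\chi,P}(P')|\leq2t$, such that $(u_{\chi,P})=[V_{\chi,P}]$, where
$$V_{\chi,P}(P',\gamma)=\chi(\gamma)\bigl(4t\cdot1_{P'=P}+z_{\chi,P}(P')\bigr).$$
\end{lemma}

\begin{proof}
If $\chi=0$, apply Lemma~\ref{lemma:classes} to $\mF$ and the divisor
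$4t(P-\deg P\cdot Q)$.

Suppose $\chi\neq0$ and let $\zeta$ be a non-square of $\F_{q^2}$. It remains a
non-square in the residue field of $P$. So $P$ splits in one of the fields
$\mF(y_\chi)$ and $\mF(\sqrt\zeta\,y_\chi)$. Call this field $F$. It is contained in
$E_0(y_\chi)$, it has constant field $\F_{q^2}$, and its genus is at most
$2g_m+k/2\leq3qk$. Denote conjugation over $\mF$ by a bar, and let $P_1$ be the
place of $F$ below $\tilde P$.

By Lemma~\ref{lemma:classes} there is $a\in F$ whose divisor in $F$ is
$2t(P_1-\bar P_1)-D$, where $D$ is a sum of $t$ differences of places of degree
$\ell$. Since $\ell$ is odd, these places lie above places of $\mF$ of degree
$\ell$. Take $u_{\chi,P}=a/\bar a$. Its divisor in $F$ is
$4t(P_1-\bar P_1)-(D-\bar D)$, and
$\gamma u_{\chi,P}=u_{\chi,P}^{\chi(\gamma)}$ for $\gamma\in G$. The claim follows
because $E/\mF$ is unramified above $\Sigma$.
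\end{proof}

The divisors $D$ are found by a breadth-first enumeration of the class group, which
has $2^{O(k)}$ elements. We tabulate the vectors $z_{\chi,P}$ and the functions
$\Delta^{6t+1}u_{\chi,P}^{\pm1}$. By (\ref{eq:theta}) these functions lie in
$R+Ry_\chi$, and they have $\rho=k^{O(1)}$.

\begin{lemma}
\label{lemma:rounding}
Let $A$ be an integer weight belonging to $H$ and let $s=|H|$. In time
$s(k+\log(1+\|A\|))^{O(1)}$ one can find integers $c_{\chi,P}$, for $\chi\in H$ and
$P\in\Sigma$, such that at every point of $\Sigma\times G$,
$$\Bigl|A-\sum c_{\chi,P}V_{\chi,P}\Bigr|\leq\kappa_0\sqrt s,
\qquad\mbox{where }\kappa_0=6tk|\Sigma|.$$
\end{lemma}

\begin{proof}
For each $\chi$ the matrix with entries $4t\cdot1_{P'=P}+z_{\chi,P}(P')$ is strictly
diagonally dominant, hence invertible. So Walsh-Hadamard transforms and $s$ linear
systems of size $|\Sigma|$ express $A$ as a rational combination of the
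$V_{\chi,P}$ with $\chi\in H$.

Round each coefficient up or down, independently and without bias. The error at a
given point is a sum of $s|\Sigma|$ independent variables of mean zero, each
confined to an interval of length $6t$. By Hoeffding's inequality, its absolute
value exceeds $\kappa_0\sqrt s$ with probability at most $2\exp(-2k^2|\Sigma|)$.
There are $s|\Sigma|\leq2^k|\Sigma|$ values to consider, so the rounding succeeds
with probability at least $1/2$. We check it by Walsh-Hadamard transforms and
repeat if necessary.
\end{proof}

\section{Functions with prescribed zeros}
\label{sec:zeros}

In this section we compute the erasure locators. The error in
Lemma~\ref{lemma:rounding} is harmless if the weight is first multiplied by about
$\sqrt s$. The product of the functions $u_{\chi,P}^{c_{\chi,P}}$ then has size
about $s^{3/2}$. We avoid writing it down, by forming it along a tree and dividing
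the divisors by $p$ on the way.

\begin{theorem}
\label{theorem:zeros}
There is $\kappa=k^{O(1)}$ with the following property. Let $A$ be a non-negative
integer weight belonging to $H$ and let $s=|H|$. In time
$\Ot(s^{5/4}(1+\|A\|))$ one can compute a non-zero $u\in\mO_H$ with
$$
v_{(P,\gamma)}(u)\geq A(P,\gamma)\ \mbox{ for all }(P,\gamma)\in\Sigma\times G,
\qquad\rho(u)\leq\mu(A)+\kappa.
$$
\end{theorem}

\begin{proof}
Let $T$ be the largest integer with $256^{2T}\leq s$. Choose subgroups
$H=H_0\supset H_1\supset\dots\supset H_T$, each of index $256$ in the previous one.
Let $M_j$ be the least power of $p$ with $M_j\geq256^j$. Then $M_0=1$,
$M_j<256^jp$ and $M_T>\sqrt s/256$. Apply Lemma~\ref{lemma:rounding} to $M_TA$ and
put $A^*=M_T^{-1}\sum c_{\chi,P}V_{\chi,P}$. At every point,
\begin{equation}
\label{eq:close}
|A^*-A|\leq256\kappa_0.
\end{equation}

A {\it node of level $j$} is a coset $X$ of $H_j$ in $H$. If $j<T$, its
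{\it children} are the $256$ nodes of level $j+1$ that it contains. The subgroup
$\langle X\rangle$ generated by $X$ has at most $2s/256^j$ elements. Let $A_X$ be
the sum of the terms with $\chi\in X$ in the Fourier expansion of $A^*$, and let
$$N_X=\lfloor M_j\|A_X\|\rfloor+1,\qquad\lambda_j=2(T-j)M_j/256^j.$$
All $\lambda_j$ are at most $\lambda=2pk$.

\medskip
{\it The functions at the nodes.}
For each node $X$ of level $j$ we define a non-zero $w_X\in E_{\langle X\rangle}$
with
\begin{equation}
\label{eq:invariant}
(w_X)\geq M_j[A_X]-\lambda_jJ.
\end{equation}
If $j=T$ take $w_X=\prod_{\chi\in X}\prod_{P\in\Sigma}u_{\chi,P}^{c_{\chi,P}}$. Then
(\ref{eq:invariant}) is an equality, by Lemma~\ref{lemma:units}.

If $j<T$, the product of the functions of the children of $X$ has divisor at least
$M_{j+1}[A_X]-256\lambda_{j+1}J$. Let $w_X$ be the result of applying
Lemma~\ref{lemma:root} to this product $\log_p(M_{j+1}/M_j)=O(1)$ times. Since
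$1+p^{-1}+p^{-2}+\dots\leq2$ and
$$
256\lambda_{j+1}\frac{M_j}{M_{j+1}}+2=2(T-j-1)\frac{M_j}{256^j}+2\leq\lambda_j,
$$
we obtain (\ref{eq:invariant}).

For the node $H$ of level $0$ put $b_H=\Delta^{256\kappa_0+\lambda+1}$ and
$u=b_Hw_H$. By (\ref{eq:close}) and (\ref{eq:invariant}), $u/\Delta$ is integral and
has valuation at least $A(P,\gamma)$ at each $(P,\gamma)$. So $u\in\mO_H$, by
(\ref{eq:theta}). Moreover,
$$\rho(u)\leq\mu(A^*)+k^{O(1)}\leq\mu(A)+\kappa,$$
with $\kappa=k^{O(1)}$ independent of $A$ and $H$. It remains to compute $u$.

\medskip
{\it The denominators.}
We need to write each $w_X$ as a fraction of small size. Let $X=\chi+H_j$ with
$j\geq1$. The weight $A_X$ is the product of the sign $\chi(\gamma)$ and a weight
belonging to $H_j$. Hence the weight defined pointwise by
$$W_X=\bigl\lceil M_j|A_X|/N_X\bigr\rceil$$
belongs to $H_j$. It satisfies $\|W_X\|\leq1+\sqrt{|\Sigma|}$. We call the present
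algorithm recursively with $W_X$ and the smaller group $H_j$. It returns a non-zero
$h_X\in\mO_{H_j}$ with valuations at least $W_X$ and with $\rho(h_X)=k^{O(1)}$. Put
$$b_X=h_X^{N_X}\Delta^{\lambda+1}.$$

For every node, including $H$, let $a_X=b_Xw_X$. By (\ref{eq:invariant}),
$a_X/\Delta$ is integral and $\rho(w_X)\leq M_j\mu(A_X)+k^{O(1)}$. Therefore
\begin{equation}
\label{eq:size}
a_X,b_X\in\mO_{\langle X\rangle},\qquad\rho(a_X),\rho(b_X)\leq k^{O(1)}N_X.
\end{equation}
Apart from the recursive call, $b_X$ is obtained in time $\Ot(|X|N_X)$.

\medskip
{\it The numerators.}
Suppose $X$ has level $T$. By (\ref{eq:size}) and (\ref{eq:rho}) it suffices to
compute $a_X$ modulo a power of $\Delta+1$ of degree $k^{O(1)}N_X$. Modulo this
polynomial $\Delta$ is invertible, so the table provides the $u_{\chi,P}^{\pm1}$.
For each $\chi\in X$ we compute $\prod_Pu_{\chi,P}^{c_{\chi,P}}$ by repeated
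squaring. The exponents have $O(k+\log(1+\|A\|))$ bits.

We multiply these $|X|$ elements in pairs, following a maximal chain of subgroups of
$H_T$. At stage $i$ there are $|X|/2^i$ partial products. Each corresponds to a
coset of size $2^i$, and so lies in the ring of a subgroup of order at most
$2^{i+1}$. By Lemma~\ref{lemma:arithmetic} each stage takes time $\Ot(|X|N_X)$.
Finally we multiply by $b_X$.

Suppose now that $X$ has level less than $T$. We multiply the fractions
$a_{X'}/b_{X'}$ of its children $X'$ and apply Lemma~\ref{lemma:root} as above. This
gives $w_X=a/b$ with $\rho(a),\rho(b)\leq k^{O(1)}\sum N_{X'}$. Then $a_X=ab_X/b$
is an exact division. By (\ref{eq:size}) and Lemma~\ref{lemma:arithmetic}, the time
spent at $X$ is $\Ot(|X|(N_X+\sum N_{X'}))$. The last numerator is $a_H=u$.

\medskip
{\it The running time.}
The $256^j$ weights $A_X$ of level $j$ satisfy $\sum\|A_X\|^2=\|A^*\|^2$. By the
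Cauchy-Schwarz inequality, the sum over these nodes satisfies
$$
\sum_X|X|N_X\leq\frac{s}{256^j}\bigl(256^j+16^jM_j\|A^*\|\bigr)
\leq s\bigl(1+16^jp\|A^*\|\bigr).
$$
We have $16^j\leq s^{1/4}$, and $\|A^*\|\leq\|A\|+k^{O(1)}$ by (\ref{eq:close}). So
the time spent outside the recursive calls is $\Ot(s^{5/4}(1+\|A\|))$.

Let $\tau(s)$ be the largest expected time for a group of order $s$ and a weight of
norm at most $1+\sqrt{|\Sigma|}$. All recursive calls are of this kind. Thus, for
some $\kappa_1=k^{O(1)}$,
$$\tau(s)\leq\kappa_1s^{5/4}+\sum_{j=1}^T256^j\,\tau(s/256^j).$$
Since $\sum_{j\geq1}256^{-j/4}=1/3$, induction gives
$\tau(s)\leq\frac32\kappa_1s^{5/4}$. Hence, for any $A$, the recursive calls take
time at most $\frac12\kappa_1s^{5/4}$ altogether.
\end{proof}

\section{The Erasure Decoding Algorithm}
\label{sec:decoding}

The excess $\kappa$ in Theorem~\ref{theorem:zeros} is larger than $n_0$, so a locator
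with simple zeros would be of no use. However, the excess does not grow with the
weight. We therefore decode the $N$th power of the transmitted function, where $N$
is a suitable power of $p$.

\begin{theorem}
\label{theorem:main}
Let $q$ be an odd prime power. For each code $C_r$ one can compute in time
$n^{O(1)}$ a table of size $n(\log n)^{O(1)}$ with which the following holds.
\begin{enumerate}
\item For $1/n\leq\eps<1$, any pattern of at most $d^*-\eps n$ erasures is corrected
by a Las Vegas algorithm in expected time
$$n^{5/4}(\log n)^{O(1)}/\eps.$$
\item If $q\geq19$, there are $\delta,\eps>0$ and codes $C_r$ of unbounded length and
rate at least $1-H_K(\delta)+\eps$ in which any $\delta n$ erasures are corrected in
expected time $n^{5/4}(\log n)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The claims on the table follow from $k=\Theta(\log n)$ and $2^k\leq n$.
\begin{enumerate}
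\item Let the codeword come from $f\in L_E(rQ)$ and let $Z\subseteq S$ be the set of
erased positions. The hypothesis says that $|Z|/2^k+r\leq(1-\eps)n_0$. Let $N$ be
the least power of $p$ with
$$N\eps n_0>\kappa+\rho(\theta),$$
so that $N\leq k^{O(1)}/\eps$. Let $A$ be the weight equal to $N$ on $Z$ and to $0$
elsewhere. Then $\mu(A)=N|Z|/2^k$ and $\|A\|\leq N\sqrt{n_0}$.

Theorem~\ref{theorem:zeros} gives, in time $\Ot(n^{5/4}/\eps)$, a non-zero
$u\in\mO$ that vanishes to order at least $N$ on $Z$ and has
$\rho(u)\leq N|Z|/2^k+\kappa$. The function $h=\theta uf^N$ lies in $\mO$, by
(\ref{eq:theta}), and
$$\rho(h)\leq\rho(\theta)+\kappa+N(1-\eps)n_0<Nn_0=\rho(\phi^N).$$
By (\ref{eq:rho}), all coordinates of $h$ have smaller degree than $\phi^N$.

Use Lemma~\ref{lemma:arithmetic} to compute $\tilde f\in\mO$, with
$\rho(\tilde f)=k^{O(1)}$, that takes the received values on $S\setminus Z$. Since
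$N$ is a power of $p$,
$$u\tilde f^N-uf^N=u(\tilde f-f)^N.$$
This function vanishes to order at least $N$ on $Z$ because of the first factor,
and on $S\setminus Z$ because of the second. The zero divisor of $\phi$ is $S$, so
its quotient by $\phi^N$ is integral. By (\ref{eq:theta}),
$$\theta u\tilde f^N-h\in\phi^N\mO.$$
Thus $h$ is obtained by reducing the coordinates of $\theta u\tilde f^N$ modulo
$\phi^N$.

Next we compute $\theta f^N=h/u$, which lies in $\mO$ and has
$\rho\leq\rho(\theta)+Nr$, and we evaluate it on $S$. The polynomial $\theta$ has no
zero in $S$, and raising to the $N$th power is a bijection of $K$. So we obtain all
the values of $f$. By Lemma~\ref{lemma:arithmetic}, the steps after the computation
of $u$ take time $\Ot(nN)$.

\item The maximum of $H_K(\delta)-\delta$ is $\log_{|K|}(2-1/|K|)$, and it is
attained at $\delta=(|K|-1)/(2|K|-1)$. For $q\geq19$ we have
$$\frac1{\sigma_q}>q-\frac43>\frac{4\ln q}{\ln(2-q^{-4})}.$$
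Indeed, at $q=19$ the middle term exceeds $17.6$ and the last one is less than
$17$, and their difference increases with $q$. So there is $\eps>0$ with
$\sigma_q+3\eps\leq H_K(\delta)-\delta$.

Take $r=\lfloor(1-\delta-\eps)n_0\rfloor$. Then $d^*-\eps n\geq\delta n$, and 1)
applies for large $m$. By Theorem~\ref{theorem:codes}, for large $m$ the rate of
$C_r$ is at least
$$r/n_0-\sigma_q\geq1-\delta-2\eps-\sigma_q\geq1-H_K(\delta)+\eps.$$
\end{enumerate}
\end{proof}

\end{document}
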